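\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Sym}{Sym}

\title{Stable patterns and chaos for a triangular cross-diffusion system:\\
one equation realizes every flow on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a triangular Shigesada--Kawasaki--Teramoto system, with constant coefficients fixed once and for all, that has the following property. Every flow on a closed manifold occurs, up to an arbitrarily small perturbation, on an attracting invariant manifold of this system in some convex domain of $\R^3$. The same holds in smooth convex planar domains if the diffusion rate may be taken close to its Turing threshold, and then for all the competition coefficients that admit such a threshold. In particular, two competing species in a homogeneous convex habitat can have any number of stable non homogeneous steady states and stable cycles, as well as strange attractors. Without cross-diffusion, all positive solutions of the same systems converge to a constant. The main tool is a construction of convex domains with a prescribed cluster of Neumann eigenvalues and prescribed triple products of eigenfunctions.
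\end{abstract}

\begin{center}
{\bf \small Key words}
{\small Cross-diffusion $\cdot$ Stable patterns $\cdot$ Strange attractors\\
Convex domains $\cdot$ Inverse spectral problem $\cdot$ Center manifold}
\end{center}

\begin{center}
{\bf \small 2020 AMS Subject Classification} {\small 35K59 $\cdot$ 35B36 $\cdot$ 35Q92 $\cdot$ 37L10 $\cdot$ 35P05}
\end{center}

\section{Introduction}

A model in population dynamics is judged by the behaviors it rules out as much as by those it allows. When a term is added to lift some unrealistic restriction, one would like to know which restrictions are left. We ask this question for the best known model of spatial segregation. As far as robust finite dimensional dynamics is concerned, it turns out that none is left.

The starting point is the diffusive Lotka--Volterra system for two competing species,
\begin{equation}\label{eq:LV}
\partial_t u=d_1\Delta u+(r_1-a_1u-b_1v)u,\qquad
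\partial_t v=d_2\Delta v+(r_2-b_2u-a_2v)v,
\end{equation}
with positive coefficients and Neumann conditions on a bounded domain $\Omega\subset\R^N$. This system is very rigid. It is monotone, so that it has no attracting cycle and its typical solutions converge \cite{Hir88}. If $\Omega$ is convex, its non homogeneous steady states are all unstable \cite{KisWei85}, although stable ones exist on some non convex domains \cite{MatMim83}. In the \emph{weak competition} case
\begin{equation}\label{eq:weak}
\frac{b_1}{a_2}<\frac{r_1}{r_2}<\frac{a_1}{b_2},
\end{equation}
which we assume throughout, all positive solutions converge \cite{Bro80} to
\[
U_*=(u_*,v_*)=\left(\frac{r_1a_2-r_2b_1}{a_1a_2-b_1b_2},\frac{r_2a_1-r_1b_2}{a_1a_2-b_1b_2}\right).
\]

To explain segregation, Shigesada, Kawasaki and Teramoto \cite{ShiKawTer79} let the motility of a species increase with the density of its competitor. When only the first species reacts in this way, one gets the \emph{triangular} system
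\begin{equation}\label{eq:SKT}
\left\{
\begin{aligned}
&\partial_t u=\Delta((d_1+d_{12}v)u)+(r_1-a_1u-b_1v)u, &&\text{on }\R_+\times\Omega,\\
&\partial_t v=d_2\Delta v+(r_2-b_2u-a_2v)v, &&\text{on }\R_+\times\Omega,\\
&\partial_\nu u=\partial_\nu v=0, &&\text{on }\R_+\times\partial\Omega.
\end{aligned}
\right.
\end{equation}
Convex domains are the real test for this model, since they are the ones where \eqref{eq:LV} has no stable pattern.

Non homogeneous steady states of \eqref{eq:SKT} were obtained by bifurcation theory \cite{MimKaw80}, by degree theory \cite{LouNi96} and through limiting systems \cite{LouNiYot04}. Some of them are known to be stable in singular regimes \cite{Kan93,NiWuXu14}. For the benchmark values
\begin{equation}\label{eq:benchmark}
r_1=5,\quad r_2=2,\quad a_1=a_2=3,\quad b_1=b_2=1,
\end{equation}
with $d_{12}=3$, $d_1=d_2=d$ and $\Omega=(0,1)$, an intricate bifurcation diagram was computed in \cite{IidMimNim06}. Breden and Castelli \cite{BreCas18} gave a computer-assisted proof that at least $13$ steady states coexist at $d=0.005$, and that at least $11$ of them are unstable. Their approach has since been extended to more general diffusion terms \cite{Bre22} and to the validation of bifurcation points \cite{BreSanWan26}. Hopf bifurcations have also been found, analytically or numerically \cite{Kan93,IzuKob21,BreKueSor21,Sor22}. To our knowledge, no attractor more complicated than a cycle has been proved to exist, and it was not known whether some weaker form of the rigidity of \eqref{eq:LV} survives.

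\medskip

Our aim is to determine which robust finite dimensional attractors \eqref{eq:SKT} can have on convex domains. The phase space $E$ is a space of $C^2$ functions, described in Section~\ref{sec:tools}.

\begin{definition}\label{def:realize}
A \emph{target} consists of a closed manifold $\M$, a smooth vector field $X$ on $\M$, an integer $k\ge1$ and a number $\varepsilon>0$. System \eqref{eq:SKT} \emph{realizes} the target on $\Omega$ if there exist a $C^{k+1}$ embedding $\iota:\M\to E$, a vector field $\tilde X$ with $\|\tilde X-X\|_{C^k}<\varepsilon$, and $\tau>0$, such that:
\begin{itemize}
\item[i)] the elements of $\iota(\M)$ are positive and non homogeneous, and $t\mapsto\iota(\gamma(\tau t))$ solves \eqref{eq:SKT} for every trajectory $\gamma$ of $\tilde X$;
\item[ii)] the solutions that start near $\iota(\M)$ are global and approach it exponentially fast, and $\iota$ maps every compact asymptotically stable set of $\tilde X$ to an asymptotically stable set of \eqref{eq:SKT}.
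\end{itemize}
\end{definition}

In our main result the equation does not depend on the target. Only the habitat does.

\begin{theorem}\label{th:fixed}
Take the values \eqref{eq:benchmark} and $d_{12}=136$, $d_1=9d$, $d_2=d$. There exists $d_0<1$ such that the following holds for each fixed $d\in(d_0,1)$. For every $N\ge3$ and every target, \eqref{eq:SKT} realizes the target on a convex domain $\Omega=(0,\ell)\times\omega$, where $\omega\subset\R^{N-1}$ is smooth, bounded and strictly convex. The spatial oscillation of $v$ on $\iota(\M)$ is bounded below by a positive constant that depends only on $d$.
\end{theorem}

The second result includes the plane, at the price of adjusting one coefficient. Let $d_1=qd$ and $d_2=d$, with $q>0$ fixed. Cross-diffusion can destabilize $U_*$ exactly when $b_2u_*>a_2v_*$. There is then a \emph{Turing threshold} $d_c>0$ such that $U_*$ is linearly unstable on some domain if and only if $d<d_c$ (see Section~\ref{sec:planar}).

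\begin{theorem}\label{th:planar}
Fix any positive $r_i,a_i,b_i,d_{12},q$ satisfying \eqref{eq:weak} and $b_2u_*>a_2v_*$. For every $N\ge2$ and every target there exists $d_0<d_c$ such that, for each $d\in(d_0,d_c)$, \eqref{eq:SKT} realizes the target on a smooth, bounded, strictly convex domain of $\R^N$.
\end{theorem}

This covers the system of \cite{BreCas18}, for which $d_c=(471-156\sqrt6)/2696\approx0.03297$. Since hyperbolic sets persist under perturbation, the two theorems have the following consequence.

\begin{corollary}\label{cor:zoo}
Let $J\ge1$. For each system of Theorem~\ref{th:fixed}, there is a convex domain of $\R^3$ on which there coexist $J$ linearly stable non homogeneous steady states, $J$ asymptotically stable periodic orbits, and a hyperbolic attractor with positive topological entropy. The same is true on a smooth convex planar domain for the systems of Theorem~\ref{th:planar}, if $d<d_c$ is close enough to $d_c$.
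\end{corollary}

Smale \cite{Sma76} showed that competitive ordinary differential equations can have arbitrary dynamics, if the number of species and their interactions are chosen freely. Here there are two species, the kinetics is of Lotka--Volterra type with a globally stable equilibrium, and the environment is homogeneous.

We point out the limits of these results. The domains are large, the time dependent part of the solutions is small and slow, and the attraction is local. The numbers $d_0$ are not explicit. The method needs two space variables, so that it does not decide the stability of the particular solutions on $(0,1)$ found in \cite{BreCas18}.

\medskip

The paper is organized as follows. Section~\ref{sec:overview} states a criterion, Theorem~\ref{th:criterion}, from which both theorems follow, and compares it with earlier work. Section~\ref{sec:tools} collects the standard tools. The convex domains are built in Section~\ref{sec:domain}, and the criterion is proved in Section~\ref{sec:reduced}. We check its assumptions at the homogeneous state in Section~\ref{sec:planar}, and at a non homogeneous one in Section~\ref{sec:fixed}.

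\section{Overview of the method}\label{sec:overview}

We write \eqref{eq:SKT} as $\partial_tU=\Delta\Phi(U)+F(U)$, and denote by $\Phi_2$ and $F_2$ the symmetric bilinear maps that give the quadratic parts of $\Phi$ and $F$. We work on products $\Omega=\Sigma\times\omega$, with variables $(x,y)$. Here $\omega\subset\R^n$ is a smooth domain, $n\ge2$, and $\Sigma$ is either an interval $(0,\ell)$ or a point. In the latter case $\Omega=\omega$, and $x$ and $\partial_x$ are to be ignored.

Let $\bar U(x)$ be a smooth positive steady state on $\Sigma$. It is a steady state on $\Sigma\times\omega$ for every $\omega$. If $\varphi$ is a Neumann eigenfunction of $-\Delta$ on $\omega$ with eigenvalue $\lambda$, the linearization at $\bar U$ acts on $\psi(x)\varphi(y)$ through
\[
\cL(\lambda)\psi=(\partial_x^2-\lambda)(\Phi'(\bar U)\psi)+F'(\bar U)\psi,
\]
with Neumann conditions on $\Sigma$. Our first assumption describes a band of unstable eigenvalues $\lambda$.
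\begin{itemize}
\item[(H1)] There exist $0<\lambda_1<\lambda_2$ such that the spectrum of $\cL(\lambda)$ lies in $\{\Re z<0\}$ for all $\lambda\in[0,\infty)\setminus[\lambda_1,\lambda_2]$. For $j=1,2$, zero is an algebraically simple eigenvalue of $\cL(\lambda_j)$, the other eigenvalues have negative real part, and the continuation $\sigma(\lambda)$ of the zero eigenvalue satisfies $\sigma'(\lambda_j)\ne0$.
\end{itemize}
Let $\psi(\lambda)$ and $\psi^*(\lambda)$ be real eigenvectors of $\cL(\lambda)$ and of its adjoint for $\sigma(\lambda)$, smooth in $\lambda$, with $\langle\psi^*,\psi\rangle=1$. The bracket is the mean over $\Sigma$ of the Euclidean product. We set
\[
c(\lambda,\lambda';\mu)=\big\langle\psi^*(\mu),\,(\partial_x^2-\mu)\Phi_2(\psi(\lambda),\psi(\lambda'))+F_2(\psi(\lambda),\psi(\lambda'))\big\rangle,
\qquad c_{ij}^l=c(\lambda_i,\lambda_j;\lambda_l).
\]
The second assumption does not depend on the normalization of the eigenvectors.
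\begin{itemize}
\item[(H2)] $c_{11}^1\neq0$, $\ c_{22}^2\ne0$, and $\ K:=c_{12}^1c_{12}^2-c_{22}^1c_{11}^2\neq0$.
\end{itemize}

\begin{theorem}\label{th:criterion}
Given a target and $n\ge2$, there exists $\delta>0$ with the following property. If the coefficients of \eqref{eq:SKT} and $\bar U$ satisfy {\rm(H1)} and {\rm(H2)} with $\lambda_2<(1+\delta)\lambda_1$, then \eqref{eq:SKT} realizes the target on $\Sigma\times\omega$ for some smooth, bounded, strictly convex $\omega\subset\R^n$. The manifold $\iota(\M)$ can be taken arbitrarily close to $\bar U$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item We choose $\omega$ with many eigenvalues near $\lambda_1$ and near $\lambda_2$, and none in between. The dynamics near $\bar U$ is then governed by a quadratic system, which sees $\omega$ only through these eigenvalues and the integrals $\int_\omega\varphi_i\varphi_j\varphi_l$.
\item These integrals are symmetric in $i,j,l$. With a single group of eigenvalues the quadratic system would therefore be a gradient. The number $K$ measures how far the interaction between the two groups is from being reciprocal.
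\item In Theorem~\ref{th:planar} the band is made narrow by letting $d\to d_c$. In Theorem~\ref{th:fixed} this is not allowed, and we narrow it by tuning the length $\ell$, which changes the amplitude of $\bar U$.
\end{itemize}
\end{remark}

The realization of vector fields on center manifolds of parabolic equations is due to Pol\'a\v cik \cite{Pol95}. The closest earlier work is that of Dancer and Pol\'a\v cik \cite{DanPol99}. They treat spatially homogeneous scalar equations, by perturbing the domain and selecting eigenfunctions in large eigenspaces, but their nonlinearity is also chosen according to the vector field. Vakulenko \cite{Vak18} obtained attracting realizations for two-component reaction-diffusion systems with space dependent terms, and we borrow from this line of work the use of fast variables. The idea of prescribing finitely many eigenvalues, in a way that survives approximation, comes from Colin de Verdi\`ere \cite{CdV87}, whose domains are far from convex. That three-wave interactions between two critical wavenumbers can generate chaos was observed by Rucklidge, Silber and Skeldon \cite{RucSilSke12}. The instability used in Section~\ref{sec:fixed} is the classical cross-roll instability \cite{CroHoh93}.

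The proofs proceed as follows:
\begin{enumerate}
\item Prescribe a cluster of eigenvalues, and the triple products, on a convex domain;
\item Choose these data so that the quadratic system contains the target;
\item Transfer the result to \eqref{eq:SKT} with a center manifold;
\item Check (H1) and (H2), with $\lambda_2/\lambda_1$ arbitrarily close to $1$.
\end{enumerate}

\section{Function spaces, invariant manifolds and convex domains}\label{sec:tools}

Let $E_0$ be the little H\"older space $h^{1/2}(\bar\Omega;\R^2)$, and let $E$ be the subspace of $h^{5/2}(\bar\Omega;\R^2)$ defined by the Neumann condition. When $\Sigma=(0,\ell)$, we identify functions with their even $2\ell$-periodic extensions in $x$, so that the edges of $\Omega$ play no role. The right-hand side of \eqref{eq:SKT} is a smooth map from $E$ to $E_0$. The principal part of its linearization at $\bar U$ is triangular, with scalar elliptic operators on the diagonal. The linearization therefore generates an analytic semigroup with maximal regularity in $(E_0,E)$, see \cite{Lun95}.

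\begin{definition}
A vector field $Y$ on $\R^m$ \emph{carries} the target if there is a $C^{k+1}$ embedding $\jmath:\M\to\R^m$ whose image is invariant and $(k+1)$-normally hyperbolic, with no unstable normal direction, and such that $\|\jmath^*Y-X\|_{C^k}<\varepsilon$.
\end{definition}

We use three classical results.
\begin{itemize}
\item[(P1)] \emph{Persistence} \cite{Fen71,HirPugShu77}. If $Y$ carries the target, so does every vector field that is $C^{k+1}$-close enough to $Y$ near $\jmath(\M)$, with an embedding close to $\jmath$.

\item[(P2)] \emph{Fast variables} \cite{Fen79}. Consider a smooth system $\dot\xi=f(\xi,w)$, $\dot w=\Lambda f_1(\xi,w)+f_2(\xi,w)$. Assume that $f_1$ vanishes on the graph of a smooth map $w_0$, and that $\partial_wf_1$ has its spectrum in $\{\Re z<0\}$ there. If $f(\xi,w_0(\xi))$ carries the target, so does the full system for large $\Lambda$, with an embedding close to $(\jmath,w_0\circ\jmath)$. Indeed the graph persists as a slow manifold, which attracts at a rate of order $\Lambda$, and (P1) applies inside it.

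\item[(P3)] \emph{Center manifold} \cite[Section 9.2]{Lun95}, \cite{Sim95}. Let $\dot W=\mathcal F(W,g)$, where $g$ is a finite dimensional parameter, $\mathcal F$ is smooth from $E$ to $E_0$, and $\mathcal F(0,g)=0$. Assume that $\partial_W\mathcal F(0,g_*)$ is a generator as above, with compact resolvent. Assume also that its spectrum lies in $\{\Re z<0\}$, except for the eigenvalue $0$, whose generalized eigenspace is $E^c$. Then there is a $C^{k+3}$ map $\Gamma(w,g)$, defined near $(0,g_*)\in E^c\times\{g\}$ and with values in the stable subspace, such that $\Gamma(0,g)=0$, $\partial_w\Gamma(0,g_*)=0$, and the graph of $\Gamma(\cdot,g)$ is locally invariant. A small solution $W=w+w^s$ exists as long as $w$ stays small, and meanwhile $\|w^s-\Gamma(w,g)\|_E$ is at most $Ce^{-ct}$ times its initial value.
\end{itemize}

By the last estimate, $w$ solves the reduced equation with a small, exponentially decaying forcing. Hence a compact set near $0$ that is asymptotically stable, or exponentially attracting, for the reduced equation has the same property for the full one. The same argument applies to subsets of a normally attracting manifold.

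We also need the stability of the Neumann spectrum among convex domains.

\begin{lemma}\label{lem:convex}
Let $\omega_j$ and $\omega$ be bounded convex domains, with $\bar\omega_j\to\bar\omega$ in the Hausdorff distance. Then the Neumann eigenvalues converge, with multiplicity. Any sequence of normalized eigenfunctions with bounded eigenvalues has a subsequence that converges in $L^2\cap L^3(\R^n)$, after extension by zero, to an eigenfunction of $\omega$.
\end{lemma}
\begin{proof}
Put the origin in $\omega$, and map $\omega$ to $\omega_j$ radially, using the ratio of the two gauge functions. These maps are uniformly bi-Lipschitz. Their differentials tend to the identity almost everywhere, because the gradients of a convergent sequence of convex functions converge almost everywhere. The eigenvalue problems, pulled back to $\omega$, thus have uniformly elliptic and bounded coefficients that converge almost everywhere. Since $H^1(\omega)\subset L^2(\omega)$ is compact, the resolvents converge in norm. Moser's iteration bounds the eigenfunctions uniformly, which gives the convergence in $L^3$.
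\end{proof}

\section{Framework for the choice of the domain}\label{sec:domain}

This section is independent of \eqref{eq:SKT}, and its notations are local.

\begin{proposition}\label{prop:domain}
Let $n\ge2$ and $m=2^r$, $r\geq1$. There exists $\delta>0$ such that, whenever $0<\lambda_1<\lambda_2<(1+\delta)\lambda_1$, one can find $\vartheta>0$ and smooth, bounded, strictly convex domains $\omega_g\subset\R^n$, depending smoothly on $g$ near a compact finite dimensional ball $\mathcal B$, with the following property. Let $\mu_1,\dots,\mu_m$ belong to $I=[\lambda_1-\vartheta,\lambda_2+\vartheta]$, and let $T$ be a symmetric $3$-tensor on $\R^m$ with $|T|\le\vartheta$. Then, for some $g\in\mathcal B$, the Neumann eigenvalues of $\omega_g$ in $I$ are exactly $\mu_1,\dots,\mu_m$, with multiplicity, and there are corresponding orthonormal eigenfunctions with
\[
\int_{\omega_g}\varphi_i\varphi_j\varphi_l=T_{ijl},\qquad 1\le i,j,l\le m.
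\]
\end{proposition}

We start from a multiple eigenvalue of a square and bend one side. The difficulty is that convexity allows bending in one direction only, and this splits the eigenvalue. We choose the eigenvalue so that its modes come in almost identical pairs. The differences within the pairs can then be kept together.

\subsection{Bending one side of a square}

Let $Q=(0,\pi)^2$ and let $R^2$ be an odd integer that is not a square. The Neumann eigenspace $V$ for $R^2$ has the orthonormal basis
\[
\phi_a=\frac2\pi\cos(k_ay_1)\cos(l_ay_2),\qquad (k_a,l_a)=R(\cos\theta_a,\sin\theta_a)\in\mathbb N^2,\quad 0<\theta_a<\frac\pi2 .
\]
For a small $\rho$ in a given finite dimensional space of smooth functions, set
\[
Q_\rho=\{0<y_1<\pi,\ -\rho(y_1)<y_2<\pi\},\qquad \hat\rho(j)=\int_0^\pi\rho(s)\cos(js)\,ds .
\]
The domain $Q_\rho$ is convex if $\rho$ is concave.

\begin{lemma}\label{lem:variation}
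The spectral subspace of $Q_\rho$ for the eigenvalues near $R^2$ has an orthonormal basis $(\psi_a)$ such that the following quantities are smooth in $\rho$ and satisfy
\[
\Lambda_{ab}:=\int_{Q_\rho}\nabla\psi_a\cdot\nabla\psi_b=R^2\delta_{ab}+M_{ab}(\rho)+O(|\rho|^2),\qquad
\int_{Q_\rho}\psi_a\psi_b\psi_c=S_{abc}(\rho)+O(|\rho|^2).
\]
Here
\begin{equation}\label{eq:M}
M_{ab}(\rho)=\frac2{\pi^2}\Big[(k_ak_b-R^2)\hat\rho(k_a-k_b)-(k_ak_b+R^2)\hat\rho(k_a+k_b)\Big],
\end{equation}
and $S_{abc}(\rho)$ is a linear combination of the $\hat\rho(k_a\pm k_b\pm k_c)$. The coefficient of $\hat\rho(k_a+k_b+k_c)$ is positive if $\theta_a,\theta_b,\theta_c<\pi/3$.
\end{lemma}
\begin{proof}
Pull the problem back to $Q$ by $(y_1,y_2)\mapsto(y_1,y_2-\rho(y_1)(1-y_2/\pi))$. The energy and mass forms on $H^1(Q)$ depend smoothly on $\rho$. Applying the Riesz projection to the $\phi_a$ and orthonormalizing, we get a basis that is smooth in $\rho$ with values in $H^1(Q)$. In particular $\psi_a-\phi_a=O(|\rho|)$, both in $L^3(Q_\rho)$ and in $L^2$ of the bent side.

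Let $\chi$ be a linear combination of products $\cos(jy_1)\cos(j'y_2)$ with integer $j,j'$. Its normal derivative vanishes on the three straight sides. On the bent one, $\partial_\nu\chi\,ds=(\rho\,\partial_2^2\chi-\rho'\partial_1\chi)(y_1,0)\,dy_1+O(|\rho|^2)$. Green's formula and an integration by parts in $y_1$ give
\begin{multline}\label{eq:green}
\int_{Q_\rho}\psi_a(\Delta+R^2)\chi+\sum_b(\Lambda_{ab}-R^2\delta_{ab})\int_{Q_\rho}\psi_b\chi\\
=\int_0^\pi\rho\,(\partial_1\phi_a\,\partial_1\chi+\phi_a\Delta\chi)(y_1,0)\,dy_1+O(|\rho|^2).
\end{multline}
The choice $\chi=\phi_b$ yields \eqref{eq:M}. Next, let
\[
\chi_{bc}=-\frac1{\pi^2}\sum_{s,s'=\pm1}\frac{\cos((k_b+sk_c)y_1)\cos((l_b+s'l_c)y_2)}{R^2+2sk_bk_c+2s'l_bl_c}.
\]
The denominators are odd, hence nonzero, and $(\Delta+R^2)\chi_{bc}=\phi_b\phi_c$. Both $\chi_{bc}$ and $\phi_b\phi_c$ are made of modes with even eigenvalues, so they are orthogonal to $V$ on $Q$. For $\chi=\chi_{bc}$ the sum in \eqref{eq:green} is thus $O(|\rho|^2)$, and \eqref{eq:green} computes $\int_{Q_\rho}\psi_a\phi_b\phi_c$. Moreover $\int_{Q_\rho}\phi_a\phi_b\phi_c=\int_0^\pi\rho\,\phi_a\phi_b\phi_c(y_1,0)\,dy_1+O(|\rho|^2)$. Since
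\[
\psi_a\psi_b\psi_c=\psi_a\phi_b\phi_c+\phi_a\psi_b\phi_c+\phi_a\phi_b\psi_c-2\phi_a\phi_b\phi_c+O(|\rho|^2)\quad\text{in }L^1,
\]
we find
\[
S_{abc}(\rho)=\int_0^\pi\rho\,\Big[\phi_a\phi_b\phi_c+\sum_{\rm cyc}\big(\partial_1\phi_a\,\partial_1\chi_{bc}-R^2\phi_a\chi_{bc}\big)\Big](y_1,0)\,dy_1 .
\]
The bracket contains only the frequencies $k_a\pm k_b\pm k_c$. The coefficient of the highest one is
\[
\Big(\frac2\pi\Big)^3\Big[\frac14+\sum_{\rm cyc}\sum_\pm\frac{R^2+k_a(k_b+k_c)}{8R^2(1+2\cos(\theta_b\pm\theta_c))}\Big],
\]
which is positive when the three angles are less than $\pi/3$.
\end{proof}

\subsection{The choice of the eigenvalue}

We view $M(\rho)$ as a symmetric operator on $V$, and $S(\rho)$ as a symmetric trilinear form on $V$.

\begin{lemma}\label{lem:twins}
Given $m=2^r$, there exist $R$, subspaces $W\subset H\subset V$ with $\dim W=m$, a function $\rho_*$ with $\sup_\R\rho_*''<0$, and finite dimensional spaces $Z_2,Z_3$ of cosine polynomials, such that:
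\begin{itemize}
\item[i)] $M(\rho_*)$ has an eigenvalue $\nu$ whose eigenspace is exactly $W$;
\item[ii)] $H$ is invariant under $M(\rho_*)$ and $M(Z_2)$, the map $\zeta\mapsto M(\zeta)|_H$ is onto from $Z_2$ to $\Sym^2(H)$, and $M(Z_3)=0$;
\item[iii)] $S(\rho_*)$ and $S(Z_2)$ vanish on $H$, and $\zeta\mapsto S(\zeta)|_H$ is onto from $Z_3$ to $\Sym^3(H)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: the lattice points.} Let $\varpi_0,\dots,\varpi_r$ be Gaussian primes with distinct positive arguments $\eta,\beta_1,\dots,\beta_r$, whose sum is less than $1/100$. By Hecke's theorem \cite{Hec20}, the arguments of Gaussian primes are dense. So $(\eta,\beta)$ can be taken in any non empty open subset of this range.

Set $R^2=13\prod_j|\varpi_j|^2$, a product of distinct odd primes. Up to units, the Gaussian integers of norm $R^2$ are the products of $3\pm2i$ with one of $\varpi_j,\bar\varpi_j$ for each $j$. The angles $\theta_a$ therefore form two groups
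\begin{equation}\label{eq:angles}
\theta_{e,\pm}=\alpha+e\cdot\beta\pm\eta,\qquad e\in\{-1,1\}^r,
\end{equation}
with $\alpha=\arctan\frac23$ or $\alpha=\arctan\frac32$. They are all less than $\pi/3$. Since $\varpi_j\equiv\bar\varpi_j \pmod 2$, the parity of $k_a$ is constant in each group. The two groups are exchanged by $(k,l)\mapsto(l,k)$ and $R^2$ is odd, so the two parities differ. Let $H$ be spanned by the group where $k_a$ is odd. From now on $\alpha$ refers to this group, and we write $a\in H$ for its indices. We do not know in advance which value $\alpha$ takes, so the conditions below are imposed for both.

The functions $\cos\theta_{e,\pm}$ of $(\eta,\beta)$ are linearly independent, because $\sin2\alpha\ne0$. Hence, on an open and dense set of $(\eta,\beta)$, the sum $k_a+k_b+k_c$ with $a,b,c\in H$ determines the unordered triple $a,b,c$. The sum $k_a+k_b$ then determines the pair $a,b$. We take $(\eta,\beta)$ in this set.

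\emph{Step 2: the spaces $Z_2$ and $Z_3$.} Let $Z_2$ be spanned by the $\cos((k_a+k_b)s)$, and $Z_3$ by the $\cos((k_a+k_b+k_c)s)$, for $a,b,c\in H$. The ratio $k_a/R$ is within $1/100$ of $\cos\alpha$ for $a\in H$, and of $\sin\alpha$ for $a\notin H$. Here $\{\cos\alpha,\sin\alpha\}=\{2/\sqrt{13},3/\sqrt{13}\}$.

The frequencies of $Z_2$ are even and close to $2R\cos\alpha$. Apart from the sums $k_a+k_b$ with $a,b\in H$, the frequencies in \eqref{eq:M} are odd, or close to $0$, or close to $2R\sin\alpha$. So, for any symmetric matrix $P$ on $H$, the function
\[
\zeta_P(s)=-\pi\sum_{a\le b}\frac{P_{ab}}{R^2+k_ak_b}\cos((k_a+k_b)s)
\]
satisfies $M(\zeta_P)=P\oplus0$. Since $(k_a+k_b)^2\le2(R^2+k_ak_b)$, we also have
\begin{equation}\label{eq:control}
|\zeta_P''|\le2\pi\sum_{a\le b}|P_{ab}|,
\end{equation}
independently of $R$.

The frequencies of $Z_3$ are odd and close to $3R\cos\alpha$. They exceed the odd frequencies in \eqref{eq:M}, which are close to $R|\cos\alpha\pm\sin\alpha|$, so that $M(Z_3)=0$. They also exceed $|k_a+k_b-k_c|$ for $a,b,c\in H$. By Lemma~\ref{lem:variation}, each basis element of $Z_3$ thus changes exactly one entry of $S|_H$, up to permutation of the indices. Finally $S|_H$ involves only odd frequencies, so it vanishes on $Z_2$.

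\emph{Step 3: the concave profile.} Let $\rho_0(s)=\frac\pi4\big(s(\pi-s)-\frac{\pi^2}6\big)$. Then $\rho_0''=-\pi/2$, $\hat\rho_0(j)=-\pi^2/(2j^2)$ for even $j\ne0$, and $\hat\rho_0(j)=0$ for the other integers. Hence $S(\rho_0)|_H=0$ and $M(\rho_0)$ preserves $H$. For $a\ne b$ in $H$, formula \eqref{eq:M} gives
\begin{align*}
M_{ab}(\rho_0)&=\frac{R^2-k_ak_b}{(k_a-k_b)^2}+\frac{R^2+k_ak_b}{(k_a+k_b)^2}
=\csc^2(\theta_a-\theta_b)+\csc^2(\theta_a+\theta_b),\\
M_{aa}(\rho_0)&=\tfrac14(1+\sec^2\theta_a).
\end{align*}
This matrix depends only on the angles. Let $W$ be spanned by the $w_e=(\phi_{e,+}-\phi_{e,-})/\sqrt2$, and let $\Pi$ be the orthogonal projection of $H$ onto $W$. Set
\[
f(\theta)=\tfrac14(1+\sec^2\theta)-\csc^22\theta,\qquad \nu_0=f(\alpha)-\csc^22\eta,\qquad B=M(\rho_0)|_H-\nu_0 .
\]
Fix $\beta$ such that the numbers $e\cdot\beta$ are distinct, and let $\eta\to0$. The only unbounded entries of $M(\rho_0)|_H$ are those that link $(e,+)$ to $(e,-)$, and they equal $\csc^22\eta+\csc^2(2\alpha+2e\cdot\beta)$. It follows that
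\[
Bw_e=\big(f(\alpha+e\cdot\beta)-f(\alpha)\big)w_e+o(1),\qquad
(1-\Pi)B(1-\Pi)=2\csc^2(2\eta)(1-\Pi)+O(1).
\]
Take $\beta$ small, and then $\eta$ much smaller. The matrix $P=\Pi B\Pi-B\Pi-\Pi B$ satisfies $\sum|P_{ab}|<1/8$, and $B+P=(1-\Pi)B(1-\Pi)$ has kernel $W$. These are open conditions on $(\eta,\beta)$, so they are compatible with Step 1.

Let $\rho_*=\rho_0+\zeta_{P+\epsilon\,\mathrm{Id}}$ and $\nu=\nu_0+\epsilon$. The block of $M(\rho_*)$ on $H^\perp$ does not depend on $\epsilon$, so we can pick a small $\epsilon$ such that $\nu$ is not one of its eigenvalues. This gives i), and $\sup\rho_*''<0$ by \eqref{eq:control}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:domain}}

\emph{Step 1: domains with corners.} Apply Lemma~\ref{lem:variation} with $\rho=t(\rho_*+\zeta)$ and $\zeta\in Z_2\oplus Z_3$. The matrix $\tilde\Lambda=t^{-1}(\Lambda-R^2)$ and the tensor $\tilde S=t^{-1}\int\psi_a\psi_b\psi_c$ are smooth in $(t,\zeta)$ near $(0,0)$. At $t=0$ they equal $M(\rho_*+\zeta)$ and $S(\rho_*+\zeta)$. By i), the spectral subspace of $\tilde\Lambda$ near $\nu$ has a smooth orthonormal basis $w_1,\dots,w_m$, which spans $W$ at $(0,0)$. Define
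\[
G(t,\zeta)=\Big(\big(w_i\cdot(\tilde\Lambda-\nu)w_j\big)_{ij},\ \big(\tilde S(w_i,w_j,w_l)\big)_{ijl}\Big)\in\Sym^2(\R^m)\times\Sym^3(\R^m).
\]
At $t=0$ the $w_i$ lie in $H$. Hence ii) and iii) give $G(0,0)=0$ and
\[
\partial_\zeta G(0,0)(\zeta_2+\zeta_3)=\big(M(\zeta_2)|_W,\ S(\zeta_3)|_W\big),
\]
which is onto. We measure pairs $g=(g',g'')$ by $\max(|g'|,|g''|)$, with the operator norm for $g'$. By the implicit function theorem, there are $\kappa>0$ and a smooth map $\zeta(t,g)$ with $G(t,\zeta(t,g))=g$, for small $t$ and for $g$ near $\mathcal B=\{|g|\le2\kappa\}$.

Decreasing $\kappa$, we obtain the following for all small $t>0$. The function $\rho=t(\rho_*+\zeta(t,g))$ is concave on $\R$. The domain $Q_\rho$ has exactly $m$ eigenvalues within $4\kappa t$ of $R^2+t\nu$. Their spectral subspace has an orthonormal basis $f_1,\dots,f_m$, depending continuously on $g$, with
\begin{equation}\label{eq:data}
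\int\nabla f_i\cdot\nabla f_j=(R^2+t\nu)\delta_{ij}+tg'_{ij},\qquad \int f_if_jf_l=tg''_{ijl}.
\end{equation}
As $t$ ranges over a small interval $(0,t_0)$, the ratio of the two numbers $R^2+t\nu\pm\kappa t/2$ covers an interval $(1,1+\delta)$. This defines $\delta$. We fix $t$ so that the ratio equals $\lambda_2/\lambda_1$.

If $n>2$, replace $Q_\rho$ by $Q_\rho\times(0,h)^{n-2}$, with $h$ so small that no new eigenvalue appears below $R^2+1$. This only multiplies the triple products by a fixed positive constant. Call the resulting domain $D_g$.

\emph{Step 2: smoothing.} We have $D_g=\{\max_i\gamma_i<0\}$, where the $2n$ functions $\gamma_i$ are $-y_2-\rho(y_1)$ and the affine functions that define the other faces. They are smooth and convex on $\R^n$. For large $j$, set
\[
D_g^j=\Big\{\sum_i e^{j\gamma_i}<1\Big\}.
\]
The sum has a positive definite Hessian, because the $\nabla\gamma_i$ span $\R^n$. So $D_g^j\subset D_g$ is smooth and strictly convex. It depends smoothly on $g$, and tends to $D_g$ uniformly in $g\in\mathcal B$.

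By Lemma~\ref{lem:convex}, for large $j$ each $D_g^j$ has exactly $m$ eigenvalues within $3\kappa t$ of $R^2+t\nu$. Project the $f_i$ on the corresponding spectral subspace and orthonormalize them. The analogue of \eqref{eq:data} for this new basis defines a pair $G_j(g)$ in place of $g$. By Lemma~\ref{lem:convex} again, $G_j$ is continuous on $\mathcal B$ and converges uniformly to the identity. Fix $j$ such that $|G_j(g)-g|\le\kappa$ on $\mathcal B$. If $|g_0|\le\kappa$, Brouwer's theorem applied to $g\mapsto g_0+g-G_j(g)$ provides $g\in\mathcal B$ with $G_j(g)=g_0$. When $g_0'$ is diagonal, the basis consists of eigenfunctions.

It remains to dilate $D^j_g$ by the fixed factor that sends the eigenvalues $R^2+t\nu\mp\kappa t/2$ to $\lambda_1$ and $\lambda_2$. The dilation multiplies the triple products by a constant, and the proposition holds with $\vartheta$ small. \qed

\section{Framework for the reduced dynamics}\label{sec:reduced}

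\subsection{The quadratic system}

Split $\{1,\dots,m\}$ into two groups of sizes $m_1$ and $m_2$, and let $s(i)\in\{1,2\}$ be the group of $i$. For $\alpha\in\R^m$ and a symmetric $3$-tensor $T$, consider
\begin{equation}\label{eq:quad}
\dot Z_l=\alpha_lZ_l+\sum_{i,j}c_{s(i)s(j)}^{s(l)}\,T_{ijl}Z_iZ_j,\qquad 1\le l\le m.
\end{equation}

\begin{proposition}\label{prop:quad}
For every target there exist $m_1$ and $m_2$, whose sum is a power of $2$, with the following property. For any numbers $c_{ij}^l=c_{ji}^l$ satisfying {\rm(H2)}, one can choose $\alpha$ and $T$ so that \eqref{eq:quad} carries the target, on a manifold that does not contain $0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a polynomial field.} Embed $\M$ in $\R^{n_0}\setminus\{0\}$, and let $\pi_\M$ be the nearest point projection. For large $\Lambda$, the field $X(\pi_\M\xi)-\Lambda(\xi-\pi_\M\xi)$, defined near $\M$, carries the target. Approximate it in $C^{k+1}$ near $\M$ by a polynomial field that vanishes at $0$. By (P1), the target is carried by a field
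\[
Y(\xi)=\sum_{1\le|w|\le L}C_w\,\xi^w,\qquad C_w\in\R^{n_0},
\]
where $w=i_1\dots i_{|w|}$ ranges over the words in the letters $1,\dots,n_0$, and $\xi^w=\xi_{i_1}\cdots\xi_{i_{|w|}}$.

\emph{Step 2: a cubic potential computes the monomials.} Introduce one variable $\eta_w$ for each such word, and set $\mathsf h(\eta)=\sum_{1\le|w|<L}\sum_i\eta_{wi}\eta_w\eta_i$. Let $(\mathsf J\xi)_w$ equal $\xi_i$ if $w=i$, and $0$ if $|w|\geq2$. Consider
\begin{equation}\label{eq:gates}
\dot\xi=\sum_w\kappa^{1-|w|}C_w\eta_w=:\mathsf M\eta,\qquad \dot\eta=b\big(-\eta+\mathsf J\xi+\kappa\nabla\mathsf h(\eta)\big),
\end{equation}
with $b,\kappa>0$. In the variables $\tilde\eta_w=\kappa^{1-|w|}\eta_w$, this reads $\dot\xi=\sum C_w\tilde\eta_w$ and
\[
\dot{\tilde\eta}_i=b\big(-\tilde\eta_i+\xi_i+O(\kappa^2)\big),\qquad
\dot{\tilde\eta}_{wi}=b\big(-\tilde\eta_{wi}+\tilde\eta_w\tilde\eta_i+O(\kappa^2)\big),
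\]
with polynomial remainders. For $\kappa=0$ the equations for $\tilde\eta$ are triangular. They have the equilibrium $\tilde\eta_w=\xi^w$, with all eigenvalues equal to $-b$, and there $\dot\xi=Y(\xi)$. Fix $b$ large using (P2), then $\kappa$ small using (P1). System \eqref{eq:gates} carries the target.

We may append components to $\eta$ that solve $\dot\eta_w=-b\eta_w$ and enter nowhere else. So we can assume that $m_1=1+n_0$ and $m_2=1+\dim\eta$ add up to a power of $2$. Nothing so far depends on the $c_{ij}^l$.

\emph{Step 3: breaking the reciprocity.} Write $Z=(Z',Z'')$ according to the two groups. Decompose the cubic form $\frac13\sum T_{ijl}Z_iZ_jZ_l$ as $\Theta_{30}+\Theta_{21}+\Theta_{12}+\Theta_{03}$, according to the degrees in $Z'$ and $Z''$. The nonlinear terms of \eqref{eq:quad}, for $Z'$ and for $Z''$, are
\[
\nabla_{Z'}\big(c_{11}^1\Theta_{30}+c_{12}^1\Theta_{21}+c_{22}^1\Theta_{12}\big)
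\qquad\text{and}\qquad
\nabla_{Z''}\big(c_{11}^2\Theta_{21}+c_{12}^2\Theta_{12}+c_{22}^2\Theta_{03}\big).
\]
Let $Z'=(p_1,\xi)$ and $Z''=(p_2,\eta)$, with scalar $p_1,p_2$. Since $K\ne0$, there are matrices $\mathsf S_1,\mathsf S_2$ with
\[
c_{12}^1\mathsf S_1+c_{22}^1\mathsf S_2=\mathsf M,\qquad c_{11}^2\mathsf S_1+c_{12}^2\mathsf S_2=b\,\mathsf J^{\top}.
\]
Take $\alpha$ equal to $\Lambda$ on $p_1$ and $p_2$, to $0$ on $\xi$ and to $-b$ on $\eta$. Take
\[
\Theta_{30}=-\frac{\Lambda p_1^3}{3c_{11}^1},\quad \Theta_{21}=p_1\,\xi\cdot\mathsf S_1\eta,\quad
\Theta_{12}=p_2\,\xi\cdot\mathsf S_2\eta,\quad \Theta_{03}=\frac{3b\kappa\,\mathsf h(\eta)-\Lambda p_2^3}{3c_{22}^2}.
\]
Then \eqref{eq:quad} becomes
\begin{align*}
\dot p_j&=\Lambda(p_j-p_j^2)+c_{12}^j\,\xi\cdot\mathsf S_j\eta,\qquad j=1,2,\\
\dot\xi&=(c_{12}^1p_1\mathsf S_1+c_{22}^1p_2\mathsf S_2)\eta,\\
\dot\eta&=-b\eta+b\kappa\nabla\mathsf h(\eta)+(c_{11}^2p_1\mathsf S_1+c_{12}^2p_2\mathsf S_2)^{\top}\xi .
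\end{align*}
At $p_1=p_2=1$, the last two equations are \eqref{eq:gates}. By (P2), the system carries the target for large $\Lambda$, on a manifold where $p_1$ is close to $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:criterion}}

Let $m=m_1+m_2$ be given by Proposition~\ref{prop:quad}, and $\delta$ by Proposition~\ref{prop:domain}. They depend only on the target and on $n$. Assume (H1), (H2) and $\lambda_2<(1+\delta)\lambda_1$, and take $\alpha,T$ from Proposition~\ref{prop:quad}. Fix $\theta>0$ with $|\theta T|\le\vartheta$. For small $\epsilon>0$, Proposition~\ref{prop:domain} provides $g_\epsilon\in\mathcal B$ such that $\omega_{g_\epsilon}$ has in $I$ the eigenvalues
\[
\mu_i=\lambda_{s(i)}+\frac{\epsilon\,\alpha_i}{\sigma'(\lambda_{s(i)})},\qquad\text{with}\qquad\int\varphi_i\varphi_j\varphi_l=\theta\,T_{ijl}.
\]
We let $\epsilon\to0$ along a sequence for which $g_\epsilon\to g_*$. The eigenvalues of $\omega_{g_*}$ in $[\lambda_1,\lambda_2]$ are $\lambda_1$ and $\lambda_2$, with multiplicities $m_1$ and $m_2$. Expand in the eigenfunctions of $\omega_{g_*}$ and use (H1). The linearization at $\bar U$ on $\Sigma\times\omega_{g_*}$ has a semisimple eigenvalue $0$ of multiplicity $m$, and its other eigenvalues have negative real part.

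For $g$ near $g_*$, choose diffeomorphisms $\bar\omega_{g_*}\to\bar\omega_g$, smooth in $g$ and equal to the identity at $g_*$, that send short normal segments at the boundary to normal segments. They preserve the Neumann condition. After this change of variables, $W=U-\bar U$ solves an equation to which (P3) applies.

Let $g=g_\epsilon$. The center manifold is invariant and contains $W=0$. Its tangent space there is an $m$-dimensional invariant subspace of the linearization, close to $E^c$, so it is spanned by the $\psi(\mu_i)\varphi_i$. The functions
\[
z_i=\int_{\omega_{g_\epsilon}}\langle\psi^*(\mu_i),W\rangle\,\varphi_i\,dy
\]
are therefore coordinates on it, and $W=\sum z_i\psi(\mu_i)\varphi_i+O(|z|^2)$. The size of the chart and its $C^{k+3}$ bounds are uniform in $\epsilon$. Green's formula in $y$ gives the exact identity
\[
\dot z_l=\sigma(\mu_l)z_l+\int_{\omega_{g_\epsilon}}\big\langle\psi^*(\mu_l),(\partial_x^2-\mu_l)\Phi_2(W,W)+F_2(W,W)\big\rangle\,\varphi_l\,dy .
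\]
The reduced equation is thus
\[
\dot z_l=\sigma(\mu_l)z_l+\theta\sum_{i,j}c(\mu_i,\mu_j;\mu_l)T_{ijl}z_iz_j+\mathcal R_l(z),
\]
where $\mathcal R(z)=O(|z|^3)$ is bounded in $C^{k+3}$ uniformly in $\epsilon$. Moreover $\sigma(\mu_l)=\epsilon\alpha_l+O(\epsilon^2)$.

Set $z=\epsilon Z/\theta$ and use $\epsilon t$ as time. The reduced equation becomes \eqref{eq:quad}, up to an error $O(\epsilon)$ in $C^{k+1}$ on bounded sets. By (P1) it carries the target for small $\epsilon$. This defines $\iota$ and $\tilde X$, with $\tau=\epsilon$. The manifold $\iota(\M)$ is within $O(\epsilon)$ of $\bar U$, so its elements are positive. They depend on $y$, because $z\ne0$ there and the $\varphi_i$ have zero mean. Property ii) of Definition~\ref{def:realize} follows from the comments after (P3). \qed

\begin{remark}\label{rem:linear}
At a steady state on $\iota(\M)$, the linearization is a small perturbation of the one at $\bar U$. It has $m$ eigenvalues near $0$, which are those of the reduced equation, and the others have negative real part. A hyperbolic sink of $\tilde X$ therefore gives a linearly stable steady state.
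\end{remark}

\section{Results about planar domains}\label{sec:planar}

Here $\Sigma$ is a point and $\bar U=U_*$. Write $u=u_*(1+\xi)$ and $v=v_*(1+\eta)$, and set
\[
A=a_1u_*,\quad B=b_1v_*,\quad C=b_2u_*,\quad D=a_2v_*,\quad e=d_{12}v_*,\quad p=d_1+e .
\]
Our assumptions give $AD>BC$ and $C>D$, hence $A>B$. With $W=(\xi,\eta)$ and $d_2=d$, system \eqref{eq:SKT} becomes
\begin{equation}\label{eq:relative}
\partial_tW=-\mathsf L(-\Delta)W-\mathsf N_{-\Delta}(W,W),
\end{equation}
where
\[
\mathsf L(\lambda)=\begin{pmatrix}A+\lambda p&B+\lambda e\\ C&D+\lambda d\end{pmatrix},\qquad
\mathsf N_\lambda(W,W)=\begin{pmatrix}A\xi^2+(B+\lambda e)\xi\eta\\ C\xi\eta+D\eta^2\end{pmatrix}.
\]

\subsection{The assumption (H1)}

The trace of $\mathsf L(\lambda)$ is positive, and
\[
\det\mathsf L(\lambda)=pd\,\lambda^2-(Ce-Dp-Ad)\lambda+AD-BC .
\]
This polynomial has two distinct positive roots if and only if
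\[
Ce-Dp-Ad>2\sqrt{pd(AD-BC)}.
\]
With $d_1=qd$, the left side decreases in $d$ from $(C-D)e$, and the right side increases from $0$ to $\infty$. So the inequality never holds if $C\le D$. If $C>D$, it holds exactly on an interval $0<d<d_c$. For these $d$, (H1) is satisfied with the two roots $\lambda_1<\lambda_2$. They tend to a common limit $\lambda_c>0$ as $d\to d_c$.

\subsection{The assumption (H2)}

\begin{lemma}\label{lem:H2}
For all $d\in(0,d_c)$ we have $K>0$, with the normalization below, and $K/(\lambda_2-\lambda_1)^2$ has a positive limit as $d\to d_c$. Moreover $c_{11}^1c_{22}^2\ne0$ except for finitely many $d$.
\end{lemma}
\begin{proof}
Let $P_j=A+\lambda_jp$ and $\rho_j=(D+\lambda_jd)/C=(B+\lambda_je)/P_j$. We take $\psi(\lambda_j)=(-\rho_j,1)$ and $\psi^*(\lambda_j)=(-C,P_j)/n_j$, where $n_j=C\rho_j+P_j>0$. Then $c_{ij}^l=-\psi^*(\lambda_l)\cdot\mathsf N_{\lambda_l}(\psi(\lambda_i),\psi(\lambda_j))$, that is
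\[
n_lc_{ij}^l=AC\rho_i\rho_j+Y_l(\rho_i+\rho_j)-DP_l,\qquad
Y_l=\frac C2P_l(1-\rho_l)=\frac C2(A-B+\lambda_ld_1)>0 .
\]
With $\varsigma=\rho_2-\rho_1=d(\lambda_2-\lambda_1)/C$, expanding the products gives
\[
n_1n_2K=\varsigma^2Y_1Y_2+\varsigma D(P_2Y_1-P_1Y_2)+\varsigma AC\big(D(P_2\rho_2-P_1\rho_1)-\rho_1\rho_2(Y_2-Y_1)\big).
\]
We have $P_2Y_1-P_1Y_2=\frac C2P_1P_2\varsigma$, $\ P_2\rho_2-P_1\rho_1=e(\lambda_2-\lambda_1)$ and $Y_2-Y_1=\frac C2d_1(\lambda_2-\lambda_1)$. Therefore
\[
n_1n_2K=\varsigma^2\Big[Y_1Y_2+\frac{CD}2P_1P_2+\frac{AC^2}{d}\Big(De-\frac12Cd_1\rho_1\rho_2\Big)\Big].
\]
Eliminating $\lambda_j$ between the two expressions of $\rho_j$ shows that $\rho_1,\rho_2$ are the roots of
\[
Cp\rho^2+(Ad-Dp-Ce)\rho+De-Bd .
\]
Hence $Cd_1\rho_1\rho_2<Cp\rho_1\rho_2<De$. The three terms in the bracket are positive, and so are their limits as $d\to d_c$.

For the last claim, drop the index $j$ and let $s=\lambda d$. Then
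\[
n_jc_{jj}^j=sP-C(qs+\lambda e)\rho^2,
\]
where
\[
\rho=\frac{D+s}C<1,\qquad \lambda e=\frac{\rho(A+qs)-B}{1-\rho},\qquad P=A+qs+\lambda e .
\]
This is a rational function of $s$ alone. It does not vanish at $s=0$, where $\lambda e=(AD-BC)/(C-D)>0$. So it has finitely many zeros, and each of them determines $\lambda$ and $d=s/\lambda$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th:planar}.}
Take $\delta$ from Theorem~\ref{th:criterion}, with $n=N$. For all $d<d_c$ close enough to $d_c$, (H1) holds with $\lambda_2<(1+\delta)\lambda_1$, and (H2) holds by Lemma~\ref{lem:H2}. \qed

\section{Results about a fixed system}\label{sec:fixed}

We now take the coefficients of Theorem~\ref{th:fixed}. Then $(u_*,v_*)=(13/8,1/8)$, $8(A,B,C,D)=(39,1,13,3)$ and $e=17$. The formulas of Section~\ref{sec:planar} give $d_c=1$ and $\lambda_c=1/4$. Near $(\lambda_c,1)$, let $\sigma_0(\lambda,d)$ be the small eigenvalue of $-\mathsf L(\lambda)$. At that point $\sigma_0=\partial_\lambda\sigma_0=0$, $\partial_\lambda^2\sigma_0<0$ and $\partial_d\sigma_0<0$.

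The idea is that a pattern in the $x$ direction damps the modes that depend on $y$ only. For fixed $d<1$, we select $\ell$ so that this damping almost cancels their growth.

\subsection{The steady states $\bar U$}

Rescale $\Sigma=(0,\ell)$ to $(0,\pi)$ and set $\kappa=\pi^2/\ell^2$, so that $\partial_x^2$ becomes $\kappa\partial_x^2$. At $d=1$ and for $j\geq0$,
\[
8\,\mathsf L(j\lambda_c)=\begin{pmatrix}39+52j&1+34j\\13&3+2j\end{pmatrix},\qquad
8\,\mathsf N_{j\lambda_c}(W,W)=\begin{pmatrix}39\xi^2+(1+34j)\xi\eta\\13\xi\eta+3\eta^2\end{pmatrix}.
\]
The determinant of the first matrix is $104(j-1)^2$. The right and left null vectors of $\mathsf L(\lambda_c)$ are $\mathsf r=(-5,13)$ and $\mathsf l=(-1,7)/96$, with $\mathsf l\cdot\mathsf r=1$. We have
\begin{equation}\label{eq:form}
768\;\mathsf l\cdot\mathsf N_{\lambda_c}(\mathsf r,W)=559\,\xi+133\,\eta .
\end{equation}
For $j\ne1$, define
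\[
\mathsf s_j=-\mathsf L(j\lambda_c)^{-1}\mathsf N_{j\lambda_c}(\mathsf r,\mathsf r)=\frac{\big(170j^2-257j-118,\ 13(74-33j)\big)}{4(j-1)^2},\qquad
G_j=\mathsf l\cdot\mathsf N_{\lambda_c}(\mathsf r,\mathsf s_j).
\]
By \eqref{eq:form}, $(G_0,G_2,G_4)=\frac{13}{384}(596,\,391,\,7496/9)$. The two numbers that matter are
\begin{equation}\label{eq:gh}
g_0=G_0+\tfrac12G_4=\frac{13}{384}\cdot\frac{9112}9,\qquad h_0=G_0+2G_2=\frac{13}{384}\cdot1378,\qquad\text{so that}\quad 0<g_0<h_0 .
\end{equation}

We apply the theorem on bifurcation from a simple eigenvalue \cite{CraRab73}, with $\kappa$ as an additional parameter. For $(a,\kappa)$ near $(0,\lambda_c)$, it gives a smooth family of positive steady states $\bar U_{a,\kappa}$ on $\Sigma$, for a value $d=d(a,\kappa)$ with $\sigma_0(\kappa,d(0,\kappa))=0$. Here $a$ is the component on $\mathsf r\cos x$, measured with $\mathsf l$. The reflection $x\mapsto\pi-x$ changes $a$ into $-a$, so $d$ is even in $a$. At $\kappa=\lambda_c$, inserting an expansion in \eqref{eq:relative} gives
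\begin{equation}\label{eq:roll}
\bar W=a\,\mathsf r\cos x+\frac{a^2}2(\mathsf s_0+\mathsf s_4\cos2x)+O(a^3).
\end{equation}
The $\cos x$ component of the equation, at order $a^3$, then yields the bifurcation equation $\sigma_0a-g_0a^3+\dots=0$. Consequently
\begin{equation}\label{eq:g}
\sigma_0(\kappa,d(a,\kappa))=a^2g(a,\kappa),\qquad g\text{ smooth},\quad g(0,\lambda_c)=g_0 .
\end{equation}

\subsection{Their transverse spectrum}

\begin{lemma}\label{lem:transverse}
Let $\epsilon_0>0$ be small, and let $(a,\kappa)$ be close enough to $(0,\lambda_c)$. For all $\lambda\ge0$, the spectrum of $\cL(\lambda)$ at $\bar U_{a,\kappa}$ lies in $\{\Re z<0\}$, except possibly for one simple real eigenvalue, given by
\begin{align*}
\sigma(\lambda)&=\sigma_0(\lambda,d)-a^2h(\lambda,a,\kappa)&&\text{if }|\lambda-\lambda_c|\le\epsilon_0,\\
\tilde\sigma(\lambda)&=\sigma_0(\kappa+\lambda,d)-a^2\tilde g(\lambda,a,\kappa)&&\text{if }0\le\lambda\le\epsilon_0 .
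\end{align*}
Here $d=d(a,\kappa)$, and $h,\tilde g$ are smooth, with $h(\lambda_c,0,\lambda_c)=h_0$ and $\tilde g(0,0,\lambda_c)=3g_0$.
\end{lemma}
\begin{proof}
If $\cL(\lambda)\psi=z\psi$, then $\chi=\Phi'(\bar U)\psi$ solves
\[
(\lambda-\kappa\partial_x^2)\chi+z\,\Phi'(\bar U)^{-1}\chi=F'(\bar U)\Phi'(\bar U)^{-1}\chi .
\]
The matrix $\Phi'(U_*)$ is triangular with positive diagonal. For $\Re z\ge0$, the operator $\lambda-\kappa\partial_x^2+z\Phi'(U_*)^{-1}$ thus has an inverse of norm $O((\lambda+|z|)^{-1})$ in $L^2$. As $\bar U-U_*=O(a)$, it follows that $\lambda+|z|$ is bounded, uniformly for small $a$. Ordinary perturbation theory applies in this bounded range.

At $(a,\kappa)=(0,\lambda_c)$, the spectrum of $\cL(\lambda)$ is the union of those of the $-\mathsf L(\lambda+j^2\lambda_c)$, $j=0,1,\dots$ It lies in $\{\Re z<0\}$, except for a simple zero eigenvalue when $(j,\lambda)=(0,\lambda_c)$ or $(1,0)$. The continuations $\sigma$ and $\tilde\sigma$ of these eigenvalues are real, smooth and even in $a$. At $a=0$ they equal $\sigma_0(\lambda,d)$ and $\sigma_0(\kappa+\lambda,d)$. This gives the stated forms.

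At $\kappa=\lambda_c$, the exchange of stability at a pitchfork \cite{CraRab73} gives $\tilde\sigma(0)=-2g_0a^2+o(a^2)$. With \eqref{eq:g}, we get $\tilde g(0,0,\lambda_c)=3g_0$.

Finally let $\lambda=\kappa=\lambda_c$, and $\mathcal K=\lambda_c(1-\partial_x^2)$. In the variables of \eqref{eq:relative}, we have $\cL(\lambda_c)\psi=-\mathsf L(\mathcal K)\psi-2\mathsf N_{\mathcal K}(\bar W,\psi)$. By \eqref{eq:roll}, the eigenvector is $\psi=\mathsf r+2a\,\mathsf s_2\cos x+O(a^2)$. Taking the mean of the eigenvalue equation against $\mathsf l$, we find
\[
\sigma(\lambda_c)=\sigma_0(\lambda_c,d)-a^2\,\mathsf l\cdot\mathsf N_{\lambda_c}(\mathsf r,\mathsf s_0+2\mathsf s_2)+o(a^2),
\]
so that $h(\lambda_c,0,\lambda_c)=G_0+2G_2=h_0$.
\end{proof}

\begin{lemma}\label{lem:H2roll}
For $(a,\kappa)$ near $(0,\lambda_c)$, the coefficients $c$ built on the eigenvalue $\sigma$ satisfy {\rm(H2)} at any two distinct points $\lambda_1,\lambda_2$ near $\lambda_c$.
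\end{lemma}
\begin{proof}
The function $c(\lambda,\lambda';\mu)$ is smooth in all its arguments and in $(a,\kappa)$. At $a=0$ it is the corresponding function for $U_*$. At the base point it is a nonzero multiple of $\mathsf l\cdot\mathsf N_{\lambda_c}(\mathsf r,\mathsf r)$, which equals $-1066/768$ by \eqref{eq:form}. Hence $c_{11}^1c_{22}^2\neq0$.

As a function of $(\lambda_1,\lambda_2)$, $K$ is symmetric and vanishes on the diagonal. So $K=(\lambda_2-\lambda_1)^2\tilde K$, with $\tilde K$ continuous in $(\lambda_1,\lambda_2,a,\kappa)$. The same factorization holds for $U_*$, with $d$ as parameter. Up to a nonzero normalization factor, the value of $\tilde K$ at the base point is therefore the limit found in Lemma~\ref{lem:H2}, which is not zero.
\end{proof}

\subsection{The choice of $\ell$}

\noindent{\it Proof of Theorem~\ref{th:fixed}.}
By \eqref{eq:gh}, we can fix $\epsilon_0$ and a neighborhood of $(0,\lambda_c)$ in which Lemmas~\ref{lem:transverse} and \ref{lem:H2roll} apply, $\sigma_0$ and $\sigma$ are uniformly concave in $\lambda$, and
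\begin{equation}\label{eq:order}
0<g<\gamma_1<\gamma_2<h,\qquad g<\tilde g,
\end{equation}
for some constants $\gamma_1,\gamma_2$.

Fix $d<1$ close to $1$. The function $\sigma_0(\cdot,d)$ has a small maximum $\sigma_m>0$, attained at some $\lambda_m$. Let $\lambda_+>\lambda_m$ be its larger root, and let $\bar a=\sqrt{\sigma_m/\gamma_2}$. By \eqref{eq:g}, and since $\partial_d\sigma_0\neq0$, the condition $d(a,\kappa)=d$ is equivalent to
\[
\sigma_0(\kappa,d)-a^2g(a,\kappa)=0 .
\]
For $0\le a\le\bar a$, the left side is positive at $\kappa=\lambda_m$ and non positive at $\kappa=\lambda_+$. At any root in between, $\sigma_0\le(\gamma_1/\gamma_2)\sigma_m$. This forces $\kappa-\lambda_m\ge c\sqrt{\sigma_m}$, so the derivative in $\kappa$ is at most $-c'\sqrt{\sigma_m}+O(\sigma_m)<0$. There is thus a unique root $\kappa(a)\in(\lambda_m,\lambda_+]$, and it is continuous in $a$.

All the $\bar U_{a,\kappa(a)}$ are steady states of the same system, on intervals of different lengths. They lie in the chosen neighborhood if $d>d_0$, for some $d_0<1$. No target has been involved so far.

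For $0<a\le\bar a$ and $0\le\lambda\le\epsilon_0$, since $\sigma_0$ decreases beyond $\lambda_m$,
\[
\tilde\sigma(\lambda)\le\sigma_0(\kappa,d)-a^2\tilde g=a^2(g-\tilde g)<0 .
\]
Let $\mathsf m(a)$ be the maximum of $\sigma(\lambda)$ for $|\lambda-\lambda_c|\le\epsilon_0$, along the curve $\kappa=\kappa(a)$. It is continuous, $\mathsf m(0)=\sigma_m>0$, and $\mathsf m(\bar a)<0$ by \eqref{eq:order}. Let $a_*>0$ be its first zero.

Take $0<a<a_*$. The function $\sigma$ is uniformly concave and has a positive maximum. It is negative at $\lambda_c\pm\epsilon_0$, because $\sigma\le\sigma_0$. So it has exactly two roots $\lambda_1<\lambda_2$, both simple, and $\lambda_2-\lambda_1\le C\sqrt{\mathsf m(a)}$. By Lemmas~\ref{lem:transverse} and \ref{lem:H2roll}, (H1) and (H2) hold, and $\lambda_2/\lambda_1\to1$ as $a\to a_*$.

Now let a target and $N\ge3$ be given, and take $\delta$ from Theorem~\ref{th:criterion} with $n=N-1$. Choose $a\in(a_*/2,a_*)$ so close to $a_*$ that $\lambda_2<(1+\delta)\lambda_1$, and set $\ell=\pi/\sqrt{\kappa(a)}$. The target is realized on some $(0,\ell)\times\omega$, arbitrarily close to $\bar U_{a,\kappa(a)}$. The second component of this steady state has an oscillation of order $a_*$, which depends only on $d$. \qed

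\medskip

\noindent{\it Proof of Corollary~\ref{cor:zoo}.}
Take $k=1$ and a vector field $X$ on a closed manifold that has $J$ hyperbolic sinks, $J$ hyperbolic attracting cycles, and a hyperbolic attractor of positive entropy, such as the suspension of a solenoid. For small $\varepsilon$ these sets persist for $\tilde X$. We conclude with Theorem~\ref{th:fixed} or Theorem~\ref{th:planar}, and Remark~\ref{rem:linear}. \qed

\end{document}
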